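\documentclass[conference]{IEEEtran}
\usepackage[noadjust]{cite}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{url}

\newcommand\definand[1]{{\bf #1}}
\newcommand\len[1]{\|#1\|}
\newcommand\lcm{\operatorname{lcm}}
\newcommand\Pos{\mathbb{N}_{+}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Solving inequations in the Tamari order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the existential theory of binary trees, equipped with their product and the Tamari order, is decidable.
This is a semi-associative counterpart to Makanin's theorem on word equations.
In particular, one can decide whether an inequation between trees with unknown subtrees has a solution, and whether a schematic rule is admissible in Zeilberger's sequent calculus over one atom.
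We also determine exactly what existential formulas can say about the sizes of trees: they define the same relations as the existential formulas of arithmetic with addition and divisibility.
The proof rests on a rigidity theorem, according to which two periods that interact over a long enough part of a solution must have a small common multiple.
With one alternation of quantifiers, the theory becomes undecidable.
\end{abstract}

\section{Introduction}

\subsection{Unknown trees, and a divisibility test}
\label{sec:puzzle}

Here is a puzzle about binary trees.
Pick two positive integers $a$ and $n$, and \emph{look for trees $u$ and $v$ with $a$ leaves, and a tree $w$ with $n$ leaves, such that right rotations turn $w*u$ into $v*w$.}
We write $A*B$ for the tree with left subtree $A$ and right subtree $B$, and $p$ for a leaf.
The puzzle asks for a solution of
\begin{equation}
w*u \le v*w \label{eq:conj}
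\end{equation}
in the \emph{Tamari order} \cite{Tamari62}, the least preorder for which the product is monotone and semi-associative:
$$(A*B)*C \le A*(B*C).$$
If no rebracketing were allowed, we would need $u=v=w$, and so $a=n$.
If all rebracketings were allowed, any $a$ and $n$ would do.
The answer for the Tamari order lies in between: there is a solution exactly when \emph{$a$ divides $n$} (Prop.~\ref{prop:div}).

Zeilberger \cite{Z17,Z19} presented the Tamari order as a sequent calculus, and proved that each valid entailment has a unique focused derivation.
This gives a complete account of entailments between \emph{given} trees.
The next question to ask of an algebraic law is how to solve for \emph{unknown} ones.
For a proof system, this is also the question behind admissibility: a rule is admissible when no substitution makes its premises derivable and its conclusion underivable.

Proof search does not answer it.
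An entailment $y*z\le y'*z'$ holds either because $y\le y'$ and $z\le z'$, or because there is a tree $m$ with $y\le y'*m$ and $m*z\le z'$.
Applied to (\ref{eq:conj}), the second case gives $m*u\le v*m$, and we are back where we started.
Nor are solutions always small.
Using (\ref{eq:conj}) twice, we can require the number of leaves of one unknown to be a multiple of both $a$ and $a+1$.
Iterating, we get systems whose smallest solutions are doubly exponential in the number of unknowns.

\subsection{A decision procedure}

Consider first-order formulas built from the constant $p$, the operation $*$ and the relation $\le$, with variables ranging over finite binary trees.
(Equality is expressed by two inequations.)
A formula is \emph{existential} if it consists of existential quantifiers followed by an arbitrary Boolean combination of inequations.
Our main result is the following.
\begin{claim}\label{claim:dec}
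There is an algorithm that decides whether an existential sentence is true in the Tamari order.
\end{claim}
\noindent
The algorithm comes from an exact description of the arithmetic hidden in such formulas.
It turns out that the puzzle above already accounts for all of it.
\begin{claim}\label{claim:len}
A set of tuples of positive integers is the set of leaf counts of the solutions of an existential formula if and only if it is existentially definable in $(\Pos;1,+,\mid)$, where $\mid$ is divisibility.
Both translations are effective.
\end{claim}
\noindent
Claim~\ref{claim:dec} follows, by the theorem of Bel'tyukov \cite{Bel76} and Lipshitz \cite{Lip78} that the existential theory of addition and divisibility is decidable.
The restriction on quantifiers cannot be relaxed.
\begin{claim}\label{claim:undec}
Truth of $\exists^*\forall^*$ sentences in the Tamari order is undecidable.
\end{claim}

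Let us describe where the difficulty lies.
Once the sizes of the unknowns are fixed, an inequation copies brackets from its lower side to its upper side.
A system is solvable exactly when no bracket, copied again and again, can be driven into a place where it does not fit.
An unknown occurring on both sides creates a \emph{cycle}, which translates brackets by a fixed amount.
Two cycles with unrelated shifts $t$ and $t'$ would move a bracket through the numerical semigroup generated by $t$ and $t'$.
Saying that a number is \emph{not} in such a semigroup is a nonlinear condition, of the kind that leads to Hilbert's tenth problem.

We show that this never happens on a large scale.
Every cycle lays down a periodic tiling by brackets, and every cycle also makes a periodic sequence of cuts.
If the tiles of one cycle can be cut by another over a long enough range, then
$$\lcm(t,t')\le B\cdot\max(t,t'),$$
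where $B$ depends only on the number of unknowns.
This \emph{rigidity theorem} lets us trade turns around one cycle for turns around another.
As a result, solvability with prescribed sizes can be tested in a number of additions, comparisons and remainders that does not depend on the sizes.

\subsection{Terms, words, and Thompson's group}

Solving equations is decidable when the product obeys no law, by Robinson's unification algorithm \cite{Rob65}, and when it is associative, by Makanin's theorem \cite{Mak77}.
To our knowledge the semi-associative case has not been considered before.
(Santocanale and Wehrung \cite{SW18} decide a different problem, the validity of identities in meet and join in the Tamari lattices.)

Several nearby problems are undecidable.
One is the existential theory of words under the subword order \cite{HSZ17}.
Another, according to two recent preprints \cite{WELC1,WELC2}, is the solvability of word equations with length constraints.
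The closest is the solvability of equations in Thompson's group $F$, proved undecidable by Elliott and Levine \cite{EL25}.
This is the group generated by rotations, and the Tamari order is a divisibility order on a submonoid of it \cite{Deh12}.
Inequations between trees can express both length constraints and periodicity, so one might have expected them to join this list.

Some of our tools are borrowed.
We encode trees by the bracketing vectors of Huang and Tamari \cite{HT72}.
Collecting the cycles of a run into a bounded number of blocks is a standard method for counter systems \cite{LS04}.
Arithmetic with divisibility has been used to decide reachability in parametric one-counter automata \cite{HKOW09}, and for some quadratic word equations with length constraints \cite{LM21}.
In those settings one needs to express that a run exists, whereas we need to express that no bad run exists, and this is what rigidity is for.
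The rigidity theorem is reminiscent of the periodicity lemma of Fine and Wilf \cite{FW65}, but it bounds the common multiple instead of producing a common period.

\subsection{Outline}

Section~\ref{sec:walks} translates inequations into a problem about moving intervals.
Section~\ref{sec:rigid} proves the rigidity theorem, and Section~\ref{sec:decide} turns it into a decision procedure.
Section~\ref{sec:arith} completes the proofs of the three claims, treats admissible rules, and lists what remains open.

\section{Inequations and walks}
\label{sec:walks}

\subsection{Definitions and terminology}

A \definand{tree} is a formula built from the single atom $p$ using $*$.
Its \definand{length} $\len{A}$ is its number of leaves, which we number $0,\dots,\len{A}-1$ from the left.
Every leaf $i\ge1$ is the first leaf of exactly one right child, and we write $\delta_A(i)$ for the length of that child.
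As a word, $\delta_p$ is empty and
\begin{equation}
\delta_{A*B} \;=\; \delta_A,\ \len{B},\ \delta_B. \label{e:delta}
\end{equation}
We use the following classical description of the order.
\begin{proposition}[Huang--Tamari \cite{HT72}]\label{prop:HT}
The map $A\mapsto\delta_A$ is a bijection from trees of length $n$ to functions $\delta$ on $\{1,\dots,n-1\}$ satisfying $i<i+\delta(i)\le n$ and
$$i<k<i+\delta(i)\quad\Longrightarrow\quad k+\delta(k)\le i+\delta(i).$$
We have $A\le B$ if and only if $\len{A}=\len{B}$ and $\delta_A\le\delta_B$ pointwise.
\end{proposition}

All intervals below are intervals of integers.
A \definand{segment} of a tree of length $n$ is an interval $[i,j)$ with $1\le i<j\le n$, and we call $i$ its \definand{start}.
Note that leaf $0$ belongs to no segment.
We say that
\begin{itemize}
\item $A$ \definand{covers} the segment $[i,j)$ if $i+\delta_A(i)\ge j$;
\item $A$ \definand{encloses} $[a,b)$ if $k+\delta_A(k)\le b$ for all $k\in[a,b)$;
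\item $[i,j)$ \definand{breaks} $[a,b)$ if $a\le i<b<j$.
\end{itemize}
A segment covered by $A$ cannot break an interval enclosed by $A$.

\begin{definition}\label{def:problem}
A \definand{problem} consists of a finite set $V$ of unknowns, a length $n_x\ge1$ for each $x\in V$, and finitely many constraints of the following kinds:
\begin{enumerate}
\item $y*z\le x$, where $n_x=n_y+n_z$;
\item $x\le y*z$, where $n_x=n_y+n_z$;
\item $x\le y$, where $n_x=n_y$;
\item $x$ covers a given segment;
\item $x$ encloses a given segment.
\end{enumerate}
A \definand{solution} assigns a tree of length $n_x$ to each $x$, so that all constraints hold.
The constraints of the first three kinds form the \definand{core}.
The \definand{shape} of a problem is what remains when all lengths and endpoints are erased.
We write $\nu=|V|$.
\end{definition}

\begin{proposition}\label{prop:normal}
From an existential formula $\varphi(x_1,\dots,x_k)$ one can compute finitely many shapes, each with a conjunction of linear conditions on its numbers, with the following property.
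The formula has a solution with lengths $n_1,\dots,n_k$ if and only if, for one of the shapes, these lengths extend to numbers that satisfy its conditions and give a solvable problem.
\end{proposition}
\begin{proof}
Put the quantifier-free part in disjunctive normal form, and name every subterm by an unknown.
A definition $x=y*z$ becomes a pair of constraints of kinds 1 and 2, and $x=p$ becomes $n_x=1$.
The literals are now of the form $x\le y$ or $x\not\le y$.

By Prop.~\ref{prop:HT}, $x\not\le y$ means that $n_x<n_y$, or $n_x>n_y$, or else $n_x=n_y$ and $\delta_x(i)>\delta_y(i)$ for some $i$.
The last inequality holds for some $i$ exactly when there are $1\le i<j<n_x$ such that $x$ covers $[i,j+1)$ and $y$ encloses $[i,j)$.
(For the forward direction, take $j=i+\delta_y(i)$.)
Split into cases accordingly.
\end{proof}

\subsection{Links, demands and barriers}

Fix a problem.
A \definand{link} from $x$ to $y$ is a triple $(x,y,t)$, where the integer $t$ is its \definand{offset}.
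The link \definand{holds}, for an assignment of trees of the prescribed lengths, if
$$\delta_x(i)\le\delta_y(i-t)\quad\text{whenever both sides are defined.}$$
A \definand{demand} is a segment that an unknown must cover, and a \definand{barrier} is an interval that it must enclose.
Constraints of kinds 4 and 5 are demands and barriers already.
By (\ref{e:delta}) and Prop.~\ref{prop:HT}, the core can be rewritten as follows.
\begin{itemize}
\item The constraint $y*z\le x$ is equivalent to the \definand{extension} link $(y,x,0)$, the \definand{embedding} link $(z,x,-n_y)$, and the demand $[n_y,n_x)$ in $x$.
\item The constraint $x\le y*z$ is equivalent to the \definand{left projection} $(x,y,0)$ and the \definand{right projection} $(x,z,n_y)$. We add the barrier $[1,n_y)$ in $x$, which the left projection implies.
\item The constraint $x\le y$ is equivalent to the link $(x,y,0)$.
\end{itemize}
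These links are called \definand{primitive}.
A link is \definand{forward} if its offset is nonnegative, so the embeddings are the only primitive links that are not forward.

A link $(x,y,t)$ \definand{carries} a segment $[i,j)$ of $x$ to $[i-t,j-t)$, provided that this is a segment of $y$.
A segment \definand{walks} along a path of links if each link in turn carries it.
When the links hold, a covered segment stays covered as it walks.

It is often easier to keep the segment still and move the unknowns.
Given a path $x_0\to x_1\to\cdots$ with offsets $t_1,t_2,\dots$, we place $x_k$ on the \definand{window} $[s_k,e_k)$, where
$$s_k=s_{k-1}+t_k,\qquad e_k=s_k+n_{x_k}.$$
We refer to $k$ as \emph{time}.
An interval $[i,j)$ is a segment at time $k$ if $s_k<i$ and $j\le e_k$, and it walks along the path if it is a segment at all times.
In this picture each primitive link moves at most one end of the window:
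\begin{center}
\begin{tabular}{l|ll}
 & moves left & moves right\\ \hline
left end & embedding & right projection\\
right end & left projection & extension
\end{tabular}
\end{center}

\subsection{Least solutions}

A \definand{failure} is a walk taking a demand to a segment that breaks a barrier.
It is a \definand{core failure} if both the demand and the barrier come from the core.
\begin{proposition}\label{prop:least}
A problem is solvable if and only if it has no failure along primitive links.
\end{proposition}
\begin{proof}
In a solution, demands walk to covered segments, so there is no failure.

Conversely, suppose there is no failure, and let $\mathcal S_x$ be the set of segments of $x$ to which some demand can walk.
For $1\le i<n_x$, let $r_x(i)$ be the least $r>i$ such that no member of $\mathcal S_x$ breaks $[i,r)$, and put $\delta_x(i)=r_x(i)-i$.
Clearly $r_x(i)\le n_x$.
If $i<k<r_x(i)$ then nothing breaks $[k,r_x(i))$, so $r_x(k)\le r_x(i)$.
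Hence $\delta_x$ defines a tree.
This tree covers every member of $\mathcal S_x$, and it encloses every barrier in $x$, since no barrier is broken.

It remains to check each primitive link $(x,y,t)$.
Suppose $\delta_x(i)$ and $\delta_y(i-t)$ are defined, and let $r=r_y(i-t)+t$.
If $r_x(i)>r$, then some $[k,l)\in\mathcal S_x$ breaks $[i,r)$.
We have $1\le k-t<n_y$.
We also have $l-t\le n_y$: this is automatic unless the link is a left projection, and then it holds because the barrier $[1,n_y)$ is not broken.
So $[k-t,l-t)$ belongs to $\mathcal S_y$ and breaks $[i-t,r-t)$, contrary to the definition of $r_y(i-t)$.
\end{proof}

\subsection{Shortcuts}

Embeddings are the only obstacle to walks being monotone.
However, an embedding always comes with a demand that surrounds the whole embedded tree, and this lets us remove nearly all of them.

\begin{definition}\label{def:shortcut}
Let $E$ be a set of links, and let $y*z\le x$ and $x'\le y'*w$ be constraints.
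Suppose the demand $[n_y,n_x)$ in $x$ walks, along forward links of $E$, to a segment of $x'$ with start $n_{y'}$.
Then $(z,w,0)$ is a \definand{shortcut} over $E$.

A \definand{link system} is a set of links obtained from the primitive ones by successively adding shortcuts.
It is \definand{saturated} if it contains every shortcut over itself.
\end{definition}
\noindent
At most $\nu^2$ shortcuts can be added.
When a shortcut is added we fix its \definand{expansion}, a path of primitive links.
It consists of the embedding $z\to x$, then the path in the definition with all earlier shortcuts expanded, then the right projection $x'\to w$.

\begin{lemma}\label{lem:expand}
Let $Z$ be the first window in the expansion of a shortcut $(z,w,0)$.
\begin{enumerate}
\item The last window contains $Z$ and has the same left end.
\item At every time strictly between the first and the last, $Z$ is a segment, and it is covered in any solution of the core.
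\item Every segment of $z$ walks along the expansion, and the shortcut holds in any solution of the core.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on the order in which shortcuts are added.
After the embedding, $Z$ is exactly the demand $[n_y,n_x)$.
It walks along the given path, and hence along its expansion, by part 3 for earlier shortcuts.
This gives part 2.
The final projection moves the left end to the start of $Z$ and fixes the right end, which gives part 1.
Every segment of $z$ is then a segment at all times.
Applying this to the segments $[i,i+\delta_z(i))$ gives the rest of part 3.
\end{proof}
\noindent
So Prop.~\ref{prop:least} remains true if failures may use all the links of a link system.

\begin{lemma}[Few embeddings]\label{lem:few}
In a saturated link system:
\begin{enumerate}
\item if there is a core failure, there is one using only forward links;
\item if there is no core failure, then every walk can be replaced by a walk with the same first and last segments that uses at most $\nu$ embeddings.
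\end{enumerate}
\end{lemma}
\begin{proof}
Suppose a segment $I$ walks along an embedding out of $z$, and then along some forward links.
Let $Z$ be the demand attached to this embedding.
It contains $I$, starts strictly before $I$, and has length $n_z$.
Try to walk $Z$ along the same forward links.
Only a projection, belonging to some constraint $x'\le y'*w$, can fail to carry it.
Since that projection does carry $I$, there are three outcomes:
\begin{itemize}
\item (Broken): $Z$ breaks the barrier $[1,n_{y'})$. This is a core failure using only forward links.
\item (Absorbed): the link is the right projection and $Z$ has start $n_{y'}$. By saturation, the part of the walk of $I$ from the embedding to this projection can be replaced by the shortcut $(z,w,0)$.
\item (Carried): $Z$ walks along all the links.
\end{itemize}

For part 1, take a core failure with the fewest embeddings.
If it has any, apply the above to the last one.
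By minimality $Z$ is neither broken nor absorbed.
So it is carried to the end, where it contains $I$ and therefore breaks the same barrier $[1,n_{y'})$ as $I$.
This is a core failure with no embeddings, a contradiction.

For part 2, take a walk with the given ends and the fewest embeddings.
Consider two consecutive embeddings in it, out of $z$ and out of $z'$.
The demand $Z$ attached to the first is neither broken nor absorbed before the second.
So it becomes a segment of $z'$, and $n_z<n_{z'}$.
The sources of the embeddings are therefore distinct.
\end{proof}

\section{The rigidity theorem}
\label{sec:rigid}

Fix a link system.
A \definand{cycle} is a closed path of forward links, with a chosen base point, that repeats no unknown except at its end and has positive total offset.
This offset is its \definand{shift}.
A cycle has at most $\nu$ links.
Put
$$B=8\nu^4.$$
\begin{definition}\label{def:rigid}
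The link system is \definand{rigid} if the following holds for all cycles $C$ and $C'$, with shifts $t$ and $t'$, and all paths $\rho$ from the base of $C$ to the base of $C'$.
If some segment of length $B\cdot\max(t,t')$ walks along $C\rho\,C'$, then
$$\lcm(t,t')\le B\cdot\max(t,t').$$
It is \definand{forward rigid} if this holds whenever $\rho$ uses only forward links.
\end{definition}
\begin{theorem}[Rigidity]\label{thm:rigid}
If the core of a problem is solvable, then each of its link systems is rigid.
\end{theorem}
\noindent
Fix a solution of the core for the rest of this section.
We work with windows, and say that an interval is \emph{covered at time $k$} if it is a segment at that time and the tree in the $k$th window covers it.
Since all links hold, an interval $[i,j)$ covered at time $k$ is covered at time $k+1$ as soon as $s_{k+1}<i<e_{k+1}$.

\subsection{Cuts}

Repeat a cycle of shift $t$ forever in both directions.
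The left ends of the resulting windows form a nondecreasing sequence, whose values we call the \definand{cuts} of the cycle.
(Shortcuts are not expanded here.)
The set of cuts is a union of at most $\nu$ residue classes modulo $t$.

\begin{lemma}[Cuts]\label{lem:cuts}
Suppose $[f,f')$ is covered at some time, and $f$ is smaller than the right end of every later window.
Then either $f$ is a cut, or there is no cut strictly between $f$ and $f'$.
\end{lemma}
\begin{proof}
The interval stays covered until the first link that moves the left end to some $\kappa\ge f$.
This link is a right projection, and $\kappa$ is the least cut that is at least $f$.
If $\kappa>f$, then $f$ lies in the barrier attached to this projection, which ends at $\kappa$.
Hence $f'\le\kappa$.
\end{proof}

\subsection{Tiles}

As a cycle turns, the right end of the window advances, and it can only do so through extensions.
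Each extension demands that the new part be covered.
This produces a periodic tiling by covered intervals.
The delicate point is to bound the number of tiles, because the expansion of a shortcut can be arbitrarily long.

\begin{lemma}[Tiles]\label{lem:tiles}
Suppose a segment $S$ of length greater than $t$ walks once around a cycle of shift $t$.
Then $\mathbb Z$ can be partitioned into intervals, called \definand{tiles}, so that
\begin{enumerate}
\item the partition is invariant under translation by $t$;
\item every tile contained in $S$ is covered at the end of the walk;
\item there are at most $2\nu^3$ tiles per period.
\end{enumerate}
\end{lemma}
\begin{proof}
Expand all shortcuts, obtaining a closed path of $L$ primitive links.
Repeat it in both directions, so that $s_{k+L}=s_k+t$ and $e_{k+L}=e_k+t$ for all $k\in\mathbb Z$.
By Lemma~\ref{lem:expand}, $S$ is a segment at times $0,\dots,L$.

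Call $k$ a \emph{record} if $e_k<e_l$ for all $l>k$.
Records exist and recur with period $L$.
If $k<k'$ are consecutive records, then $e_{k'}=\min_{l>k}e_l$.
We take the intervals $[e_k,e_{k'})$ as tiles, and part 1 is clear.

For part 2, let $[e_k,e_{k'})$ be a tile contained in $S$.
From time $0$ onwards all right ends exceed $e_k$, so $k<0$.
Up to time $L$ all left ends are smaller than the start of $S$.
The link leaving time $k$ moves the right end to the right, so it is an extension, with demand $[e_k,e_{k+1})$.
Thus the tile is covered at time $k+1$.
It remains a segment, and hence remains covered, up to time $L$.

For part 3, we count the records in one period.
A primitive link of the cycle contributes at most one.
Consider a shortcut $(z,w,0)$ of the cycle, whose expansion begins with the window $Z=[s,s+n_z)$.
Its first link is an embedding, so its first time is not a record.
Suppose $k_0<k_1<\dots<k_h$ are records strictly inside this expansion, at all of which the window holds the same unknown.
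Put $a_j=e_{k_j}-e_{k_0}$.
As these records lie within one period,
$$0<a_1<\dots<a_h<t.$$

By Lemma~\ref{lem:expand}, $Z$ is covered at time $k_0$.
At time $k_j$ the same tree has been translated by $a_j$, so $Z+a_j$ is covered at time $k_j$.
For $j\ge1$, this interval stays a segment until the expansion ends.
Indeed, it ends no later than $e_{k_j}$, which is below all later right ends, and it starts after $s$, while all left ends in the expansion are at most $s$.
So $Z+a_1,\dots,Z+a_h$ are all covered when the shortcut arrives at $w$.

Now return to the unexpanded cycle.
Each unknown on it has $S$ as a segment, and so has length greater than $t$.
This has two consequences.
First, all later right ends exceed $s+t$, so Lemma~\ref{lem:cuts} applies to $Z+a_j$.
Second, $n_z>t$, so there is a cut strictly inside $Z+a_j$.
Therefore each $s+a_j$ is itself a cut, and $h\le\nu$.

There are $\nu$ unknowns, so a shortcut contributes at most $\nu(\nu+1)$ records.
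The whole cycle has at most $\nu^2(\nu+1)\le2\nu^3$.
\end{proof}

\subsection{Cutting the tiles}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $M=\max(t,t')$, and suppose $S=[a,a+BM)$ walks along $C\rho\,C'$.
Let $F$ be the set of starts of the tiles of $C$, and let $K$ be the set of cuts of $C'$, both placed in the frame in which $S$ stands still.

Every tile contained in $S$ is covered at the end of $C$.
It walks along $\rho$ together with $S$, so it is covered at the beginning of $C'$.
If we now repeat $C'$ forever, all right ends are at least $a+BM$.
By Lemma~\ref{lem:cuts}, \emph{a tile contained in $S$ that contains a point of $K$ has its start in $K$.}

Consider any interval $[b,b+2M)$ contained in $[a,a+BM-M)$.
There is a cut $\kappa$ in $[b+M,b+2M)$.
Tiles have length at most $t$, so the tile containing $\kappa$ lies in $S$ and starts in $[b,b+2M)$.
Hence this interval meets $F\cap K$.

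Since $B\ge4\nu^4+3$, there is room for $2\nu^4+1$ disjoint intervals of this kind.
But $F$ meets at most $2\nu^3$ classes modulo $t$, and $K$ meets at most $\nu$ classes modulo $t'$.
So two distinct points of $F\cap K\cap S$ are congruent modulo both $t$ and $t'$.
Their difference is a common multiple of $t$ and $t'$ smaller than $BM$.
\end{proof}

\section{Deciding the existential theory}
\label{sec:decide}

In this section, \definand{bounded} means bounded by a computable function of the shape of the problem, independently of its numbers.
A \definand{bounded procedure} takes the numbers as input and performs a bounded number of additions, subtractions, comparisons and remainders by positive integers, with branching.
The procedure itself is to be computable from the shape.

\subsection{Collecting cycles}

A \definand{scheme} is an expression
\begin{equation}
\rho_0\,C_1^{k_1}\rho_1\cdots C_r^{k_r}\rho_r \label{eq:scheme}
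\end{equation}
in which the $\rho_j$ are paths, the $C_j$ are cycles, and the exponents $k_j\ge1$ are left unspecified.

\begin{lemma}\label{lem:scheme}
There is a bounded family of schemes such that every walk with at most $\nu$ embeddings can be replaced by a walk that follows one of them and has the same first and last segments.
A forward walk is replaced by a forward walk.
\end{lemma}
\begin{proof}
It suffices to treat forward walks, since we can then concatenate at most $\nu+1$ of them.
We arrange that the $\rho_j$ repeat no unknown and that the $C_j$ are distinct.

Read the walk one link at a time, appending the link to the last path $\rho_r$.
If this makes $\rho_r$ repeat an unknown, it now ends in a closed path $C$.
If $C$ has offset zero, delete it.
If $C$ is not yet among the $C_j$, start a new block with it.
Otherwise delete it, and increase the exponent of the block $C_j=C$ by one.

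Only the last operation needs checking.
It moves the intervening segments to the left within their unknowns, and adds a turn that is a left translate of the preceding turn, so no segment overflows on the right.
Starts never increase along a forward path and the final segment is unchanged, so all starts remain at least $1$.
\end{proof}

\subsection{Searching with remainders}

A \definand{query} gives a segment of an unknown $x$, an unknown $y$, and an interval $J$.
It asks whether the segment can walk to a segment of $y$ whose start is in $J$.
The existence of a shortcut is decided by such queries.
So is the existence of a failure, since a segment of length $d$ breaks $[a,b)$ exactly when its start is in $[\max(a,b-d+1),b)$.

\begin{lemma}[Search]\label{lem:search}
There is a bounded procedure which, given a query and a scheme from Lemma~\ref{lem:scheme}, looks for exponents that answer the query positively.
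It only returns correct exponents.
If correct exponents exist, it finds some, provided that the link system is rigid, or that it is forward rigid and the scheme is forward.
\end{lemma}
\begin{proof}
Let $t_j$ be the shift of $C_j$ in (\ref{eq:scheme}).
We look for the numbers $q_j=k_jt_j$, which must be positive multiples of $t_j$.
Write $Q_m=q_1+\dots+q_m$.

Consider the segments visited during the last turn around $C_m$, along $\rho_m$, and during the first turn around $C_{m+1}$ (omitting turns that do not exist when $m=0$ or $m=r$).
Call these \emph{stage $m$}.
Each of their starts has the form $c-Q_m$, with $c$ independent of the exponents.
Any other turn lies between the first and last turns of its block.
So the conditions for a correct walk take the form
\begin{equation}
a_m\le Q_m\le b_m\qquad(0\le m\le r), \label{eq:box}
\end{equation}
where $a_m$ prevents overflow on the right in stage $m$, and $b_m$ keeps its starts positive.
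For $m=r$ we include the condition that the final start lie in $J$.
All these bounds are computed by a bounded procedure.
After checking the condition for $m=0$, we may put $a_0=b_0=0$.

Order the blocks by nonincreasing shift.
Suppose a solution exists, and take the one that is lexicographically greatest in this order.
Fix a block $j$ and put $T=Bt_j$.
Call the blocks that precede $j$ in this order \emph{known}.
Call a block $l\ne j$ \emph{large} if it is not known and $q_l>T$; note that then $t_l\le t_j$.
We establish two facts.

\smallskip
(i) \emph{There is $m\ge j$ with $b_m-Q_m<T$ and no large block in $(j,m]$.}

Suppose not.
If there is no large block $l>j$, then $b_m-Q_m\ge T$ for all $m\ge j$, and we can increase $q_j$ by $t_j$, a contradiction.
Otherwise let $l>j$ be the first large block, so that $b_m-Q_m\ge T$ for $j\le m<l$.
From the last turn around $C_j$ to the first turn around $C_l$, every start then exceeds $T$.
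The interval of length $T$ immediately to the left of our segment can therefore make this part of the walk as well.
By rigidity, $\lambda=\lcm(t_j,t_l)\le T$.
Add $\lambda$ to $q_j$ and subtract it from $q_l$.
This raises $Q_m$ by $\lambda$ for $j\le m<l$ and changes no other $Q_m$.
We obtain a lexicographically greater solution, a contradiction.

\smallskip
(ii) \emph{There is $m'<j$ with $Q_{m'}-a_{m'}<T$ and no large block in $(m',j)$.}

Suppose not.
Since $Q_0=a_0$, there is a last large block $l<j$, and $Q_m-a_m\ge T$ for $l\le m<j$.
Now the interval of length $T$ immediately to the right of our segment walks from the last turn around $C_l$ to the first turn around $C_j$.
Again $\lambda=\lcm(t_j,t_l)\le T$.
Moving $\lambda$ from $q_l$ to $q_j$ lowers $Q_m$ by $\lambda$ for $l\le m<j$, and gives a greater solution.

\smallskip
With $m$ and $m'$ as in (i) and (ii), put
$$D=b_m-a_{m'}-\sum_{l\in(m',m],\ l\text{ known}}q_l .$$
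Then $D-q_j$ is the sum of $b_m-Q_m$, of $Q_{m'}-a_{m'}$, and of at most $r-1$ numbers $q_l\le T$.
So $0\le D-q_j<(r+1)Bt_j$, and
$$q_j=D-(D\bmod t_j)-u\,t_j\quad\text{with }0\le u<(r+1)B.$$
The procedure goes through the blocks in order, trying every choice of $m$, $m'$ and $u$ for each one.
This produces a bounded list of candidates containing the greatest solution.
It tests each candidate against (\ref{eq:box}) and the conditions $q_j\ge t_j$.
\end{proof}

The search is only complete under rigidity, which we have derived from solvability.
The next lemma breaks this circle.
\begin{lemma}\label{lem:testrigid}
Forward rigidity can be tested by a bounded procedure.
\end{lemma}
\begin{proof}
Suppose a segment walks along $C\rho\,C'$ with $\rho$ forward.
Delete closed subpaths from $\rho$ until it repeats no unknown, and translate the initial segment so that the final start is $1$.
Every start is the final start plus the sum of the remaining offsets.
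So all starts are still positive and none has increased, and we still have a walk.

It therefore suffices to test one segment for each of boundedly many triples $C,\rho,C'$.
The inequality in Definition~\ref{def:rigid} says that $\min(t,t')$ divides $k\cdot\max(t,t')$ for some $1\le k\le B$.
\end{proof}

\subsection{The decision procedure}

\begin{theorem}\label{thm:bounded}
For each shape, solvability of the problems of that shape is decided by a bounded procedure.
\end{theorem}
\begin{proof}
The procedure has four steps.
Each search applies Lemma~\ref{lem:search} to all the relevant schemes of Lemma~\ref{lem:scheme}.
\begin{enumerate}
\item Starting from the primitive links, search for new shortcuts and add them, until the search finds no more. This takes at most $\nu^2+1$ rounds.
\item Reject if the resulting link system is not forward rigid.
\item Search for a core failure using only forward links, and reject if one is found.
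\item Search for any failure using at most $\nu$ embeddings. Reject if one is found, and otherwise accept.
\end{enumerate}
The search only returns real walks, so step 1 always produces a link system.

Suppose the problem is solvable.
Then step 2 does not reject, by Theorem~\ref{thm:rigid}.
Steps 3 and 4 do not reject, by Prop.~\ref{prop:least} and Lemma~\ref{lem:expand}.

Suppose conversely that the procedure accepts.
By step 2, forward searches in the final link system are complete.
The last round of step 1 then shows that this system is saturated, and step 3 shows that it has no forward core failure.
By Lemma~\ref{lem:few}(1) it has no core failure at all, so the core is solvable by Prop.~\ref{prop:least}.

Now Theorem~\ref{thm:rigid} shows that the link system is rigid, so the search in step 4 is complete too.
By Lemma~\ref{lem:few}(2) there is no failure, and the problem is solvable.
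\end{proof}

\begin{corollary}\label{cor:toarith}
From an existential formula $\varphi(x_1,\dots,x_k)$ one can compute an existential formula of $(\Pos;1,+,\mid)$ defining
$$\{\,(\len{A_1},\dots,\len{A_k}) \mid \varphi(A_1,\dots,A_k)\,\}.$$
\end{corollary}
\begin{proof}
Apply Prop.~\ref{prop:normal}, and then Theorem~\ref{thm:bounded} to each shape.
A bounded procedure has finitely many accepting branches.
Each is described by linear conditions on its inputs and intermediate values, together with conditions $c=a\bmod b$.
The latter say that $0\le c<b$ and $b\mid a-c$.

Quantify the intermediate values existentially.
Finally, write each integer as a difference of positive integers, and each integer multiple of $b$ as a difference of positive multiples.
Inequalities are expressed using addition.
\end{proof}

\begin{theorem}[Decidability]\label{thm:main}
The existential theory of the Tamari order is decidable.
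\end{theorem}
\begin{proof}
Take $k=0$ in Corollary~\ref{cor:toarith}.
The existential theory of the natural numbers with addition and divisibility is decidable \cite{Bel76,Lip78}.
\end{proof}

\section{Arithmetic in the Tamari order}
\label{sec:arith}

\subsection{The puzzle solved}

\begin{proposition}\label{prop:div}
The inequation $w*u\le v*w$ has a solution with $\len{v}=a$ and $\len{w}=n$ if and only if $a$ divides $n$.
\end{proposition}
\begin{proof}
Suppose $n=ka$.
Take any $v$ of length $a$, and put $u=v$, $w_1=v$ and $w_{j+1}=v*w_j$.
Then $w_j*v\le v*w_j$ for all $j$, because inductively
$$(v*w_j)*v\le v*(w_j*v)\le v*(v*w_j).$$
So $w=w_k$ is a solution.

Conversely, a solution has $\len{u}=a$, and by (\ref{e:delta}) it satisfies
$$\delta_w,\ a,\ \delta_u\quad\le\quad\delta_v,\ n,\ \delta_w$$
pointwise.
Position $n$ shows that $n\ge a$, since the entries of $\delta_v$ are smaller than $a$.
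If $n>a$, it also gives $\delta_w(n-a)\ge a$.
Moreover $\delta_w(i)\ge\delta_w(i+a)$ whenever both are defined.
If $c=n\bmod a$ were nonzero, we would get $a\le\delta_w(c)\le\delta_v(c)<a$.
\end{proof}

\begin{theorem}[Lengths]\label{thm:lengths}
A subset of $\Pos^k$ is the set of lengths of the solutions of an existential formula if and only if it is existentially definable in $(\Pos;1,+,\mid)$.
Both translations are effective.
\end{theorem}
\begin{proof}
One direction is Corollary~\ref{cor:toarith}.
For the other, we first remove negations from the arithmetic formula.
The relation $a<b$ is defined using addition, $a\ne b$ is a disjunction of two such relations, and $a\nmid b$ means that either $b<a$, or $b=m+c$ with $a\mid m$ and $c<a$.

Now represent a number by any tree of that length.
Trees of the same length have a common upper bound, so equality of lengths is defined by $\exists z\,(x\le z\wedge y\le z)$.
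The number $1$ is represented by $p$, addition by $*$, and divisibility by Prop.~\ref{prop:div}.
\end{proof}

\subsection{Admissible rules}

Recall that a sequent $A_1,\dots,A_n\longrightarrow A$ with $n\ge1$ is derivable in Zeilberger's calculus \cite{Z17} if and only if
$$(\cdots(A_1*A_2)*\cdots)*A_n\le A.$$
A \definand{schematic rule} has finitely many premises and a conclusion, all sequents of this form, whose formulas may contain unknowns.
It is \definand{admissible} if every substitution of formulas for unknowns that makes the premises derivable also makes the conclusion derivable.

\begin{corollary}
Admissibility of schematic rules is decidable for the calculus with one atom.
Over any nonempty set of atoms, it is decidable whether finitely many sequents with unknowns, which together mention at most one atom, can be made derivable by a common substitution.
\end{corollary}
\begin{proof}
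The failure of admissibility is an existential sentence.
For the second statement, relabelling all atoms to a single one preserves derivability \cite{Z17}, so we may look for a substitution over one atom.
\end{proof}

\subsection{One more quantifier}

\begin{theorem}\label{thm:undec}
Truth of $\exists^*\forall^*$ sentences in the Tamari order is undecidable.
\end{theorem}
\begin{proof}
We use Julia Robinson's definition of multiplication from divisibility \cite{JR49}, representing numbers as in Theorem~\ref{thm:lengths}.
We have $c=\lcm(a,b)$ exactly when $a\mid c$ and $b\mid c$, and there is no $c'$ with $a\mid c'$, $b\mid c'$ and $c\nmid c'$.
This is the conjunction of an existential formula and a universal one.
Squares and products are then defined by
$$a^2+a=\lcm(a,a+1),\qquad 2ab+a^2+b^2=(a+b)^2.$$
So solvability of a polynomial equation in positive integers is expressed by an $\exists^*\forall^*$ sentence.
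That problem is undecidable by Matiyasevich's theorem \cite{Mat70}.
\end{proof}

\subsection{Notes}

Theorem~\ref{thm:main} concerns unlabelled trees, on which the Tamari lattices are defined.
We have not settled the case in which several distinct atoms appear as constants, nor admissibility over several atoms.
The first of these contains the satisfiability problem for word equations.
To see this, represent each word unknown $x$ by two tree unknowns with $x^-\le x^+$, and each equation $xy=z$ by $x^-*y^-\le z^+$.
Any solution in words lifts to trees, taking left-associated products for the $x^-$ and right-associated products for the $x^+$.

We have made no attempt at efficiency.
By Theorem~\ref{thm:lengths}, the problem is at least as hard as the existential theory of addition and divisibility, whose complexity is studied in \cite{LOW15}.
Our translation in the other direction enumerates all schemes, and it would be interesting to know whether a polynomial reduction exists.

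Finally, one may ask the same questions after adding a unit, as in the sequent calculus for skew monoidal categories \cite{UVZ18}.
A unit can be created and erased, so lengths are no longer preserved, and the description of solutions by links would have to change.

\end{document}
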